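\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dm}{\Delta m_d}
\newcommand{\ex}{\hat{\bm x}}
\newcommand{\ey}{\hat{\bm y}}
\newcommand{\ez}{\hat{\bm z}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Decoherence-independent determination of $\sin 2\beta$ and $\Delta m_d$
from correlated $B^0_d$ mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decoherence distorts the asymmetries from which $\sin2\beta$ and $\dm$ are
extracted. The proposed remedy is to fit a damping parameter $\lambda$ along
with them. We allow instead the general Markovian dissipator, which has nine
parameters, and make no expansion in its size. For single mesons, even a perfect
fit of the one-parameter model leaves $\sin2\beta$ ambiguous at first order in
$\lambda/\dm$, and we find the exact allowed interval. For pairs from the
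$\Upsilon(4S)$ the ambiguity disappears. We express $\sin2\beta$ and $\dm$ in
closed form through the distributions in the decay-time difference. The formulae
require no knowledge of the dissipator, the decay matrix, direct CP violation or
the mistag probabilities. They are exact under an explicit condition which covers
decoherence rates up to $0.12~{\rm ps}^{-1}$, about twice the value recently
fitted to LHCb data.
\end{abstract}

\maketitle

\section{Introduction}

A measurement of $B^0_d$--$\bar B^0_d$ mixing is an interference experiment, and
its interpretation rests on a law of time evolution. If the meson is coupled to an
environment, that law contains dissipative terms \cite{EHNS,HP}. The fitted
frequency and CP asymmetry then need not equal the $\dm$ and $\sin2\beta$ that
enter tests of the CKM mechanism.

Alok, Banerjee and Uma Sankar \cite{ABU} studied this in a model where both
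asymmetries acquire a factor $e^{-\lambda t}$. They proposed to recover the true
parameters by including $\lambda$ in the fit. The model has since been extended to
further observables \cite{ABCU} and to penguin effects \cite{PMM}. A fit to
published LHCb distributions gave $\lambda=0.055\pm0.009~{\rm ps}^{-1}$ and moved
the coefficient of the CP asymmetry from $0.711\pm0.020$ to $0.836\pm0.038$
\cite{ACKRU}, although it omits resolution and other detector effects \cite{JPCK}.
The most general treatment known to us is that of Benatti, Floreanini and Romano
\cite{BFR}. They computed single and correlated decay rates to first order in a
six-parameter, entropy-increasing dissipator. A one-parameter subfamily was later
bounded with Belle data \cite{BFMPZ}.

These works calculate the rates produced by a given dissipator. But the
environment is unknown, so a clean measurement requires the inverse problem to be
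solved: do the rates fix $\sin2\beta$ and $\dm$ when the form of the dissipator is
left free? Here we show that they do not for single mesons, and that they do for
entangled pairs. To our knowledge, neither the exact extent of the single-meson
ambiguity nor the inversion for pairs has been given before.

Several ingredients are known in other settings. Entangled inputs are used in
process tomography \cite{DLP}, and the Minkowski-space description of two qubits
is that of Ref.~\cite{VDD}. Our Eq.~(\ref{inverse}) has the same form as the
inverse spectral density of a linear stochastic system (see, e.g.,
Ref.~\cite{RM}). Ambiguities in learning a generator with imperfect preparation
and measurement are classified in Ref.~\cite{FST}, assuming trusted control
operations, which mesons do not offer. The complementary problem of reconstructing
the flavor state of a meson pair from known dynamics is solved in
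Ref.~\cite{CHLW}.

We first set up the general evolution and find the values of $\sin2\beta$ and
$\dm$ compatible with single-meson data. Next we show that the Fourier transform
of the pair distribution separates the mass matrix from the dissipator. We then
invert the measurable part of this transform, which gives our main result,
Eq.~(\ref{main}). An example compares the two kinds of measurement.

\section{Time evolution with general decoherence}

Let $\rho$ be the unnormalized density matrix of the undecayed meson in the basis
$(B^0_d,\bar B^0_d)$. The general completely positive semigroup \cite{GKS,Lind},
with decay included, is generated by
\be
\dot\rho=-i[M,\rho]-\tfrac12\{\hat\Gamma,\rho\}
+\tfrac12\sum_{j,l=1}^3K_{jl}\Big(\sigma_j\rho\,\sigma_l
-\tfrac12\{\sigma_l\sigma_j,\rho\}\Big).
\label{master}
\ee
Here $K$ is any positive semidefinite hermitian $3\times3$ matrix. The separation
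of $M$ from $K$ is unique because the $\sigma_j$ are traceless \cite{GKS}. A
coherent energy shift induced by the environment counts as part of $M$.

We assume $M_{11}=M_{22}$, as required by CPT, and impose no discrete symmetry on
$K$. By a choice of phases,
\be
M=m-\tfrac12\dm\,\sigma_x,\qquad
\hat\Gamma=\Gamma+\bm\gamma\cdot\bm\sigma,\qquad |\bm\gamma|<\Gamma ,
\ee
with $\dm\equiv2|M_{12}|>0$. The vector $\bm\gamma$ is otherwise arbitrary, so
$\Delta\Gamma_d$ and CP violation in mixing are included. Writing
$\rho=(r_0+\bm r\cdot\bm\sigma)/2$ and $r=(r_0,\bm r)$, Eq.~(\ref{master}) becomes
$\dot r=\cL r$, where
\be
\cL=\begin{pmatrix}-\Gamma&-\bm\gamma^T\\ \bm v-\bm\gamma&A\end{pmatrix},
\qquad A=\Omega-\Gamma-G,\qquad G={\rm Tr}\,K-{\rm Re}\,K .
\label{gen}
\ee
Unit matrices are left implicit. The vector $\bm v$ is linear in ${\rm Im}\,K$.
The matrix $G$ is symmetric and positive semidefinite, and its eigenvalues are the
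decoherence rates. The antisymmetric matrix $\Omega$ describes mixing:
\be
\Omega\ez=\bm h\equiv\dm\,\ey,\qquad \Omega\ey=-\dm\,\ez,\qquad \Omega\ex=0 .
\ee
It has no matrix elements within the $xy$ plane. The model of Ref.~\cite{ABU} is
the case $K=\lambda\,\ex\ex^T$, $\bm\gamma=\Delta\Gamma_d\,\ex/2$, and the
dissipators of Ref.~\cite{BFR} are those with real $K$.

A decay operator $o_0+\bm o\cdot\bm\sigma$ gives the rate $o^Tr$, with
$o=(o_0,\bm o)$. Flavor-specific decays are described by $(1\pm\sigma_z)/2$. For
$f=J/\psi K_S$ we write the ratio of decay amplitudes as
$\lambda_f=\bar A_f/A_f=-|\lambda_f|e^{-2i\beta}$. This defines $\beta$, which as
usual includes any penguin phase. The decay operator is then
\be
\mathcal O_f=\mathcal N\,(1+C\sigma_z-\bm n\cdot\bm\sigma),\qquad
\bm n=\sqrt{1-C^2}\,(\cos2\beta,\,\sin2\beta,\,0),
\label{of}
\ee
with $C=(1-|\lambda_f|^2)/(1+|\lambda_f|^2)$ and $\mathcal N>0$. Thus $\dm$ is the
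length of $\bm h$, and $\sin2\beta$ is the cosine of the angle between $\bm h$ and
$\bm n$.

\section{Determination of $\sin2\beta$ and $\Delta m_d$ from single mesons}
\label{sec:single}

Consider the most favorable situation for the analysis of
Refs.~\cite{ABU,ACKRU}. Tagging is perfect, $\bm\gamma=0$ is known, and the rates
follow the one-parameter model exactly. That is, the unmixed and mixed rates are
proportional to $e^{-\Gamma t}(1\pm e^{-\lambda t}\cos\omega t)$, and those of an
initial $B^0_d$ and $\bar B^0_d$ into $J/\psi K_S$ are proportional to
$e^{-\Gamma t}(1\mp Se^{-\lambda t}\sin\omega t)$, with $\omega>0$ and $0<S<1$.
That analysis would report $\dm=\omega$ and $\sin2\beta=S$. We ask which values
Eq.~(\ref{master}) allows.

Define
\be
\ell=\lambda/\omega,\qquad S_\pm=S\big(\sqrt{1+\ell^2}\pm\ell\big).
\ee
We work in the range
\be
S_+<1,\qquad S_-^2\ge\frac{1+\ell^2}{3+\ell^2},
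\label{range}
\ee
which contains the fitted values (see Sec.~\ref{sec:example}). The first
inequality is equivalent to $\lambda<\omega(1/S-S)/2$.

The rates at $t=0$ give $C=0$, so $\bm n$ is a unit vector. With $L=\Omega-G$, the
differences between $B^0_d$ and $\bar B^0_d$ rates give
\be
\ez\cdot e^{Lt}\ez=e^{-\lambda t}\cos\omega t,\qquad
\bm n\cdot e^{Lt}\ez=Se^{-\lambda t}\sin\omega t .
\label{data}
\ee
Conversely, Eq.~(\ref{data}) with $\bm v=0$ reproduces all the rates. Let
\be
\bm u=(L+\lambda)\ez/\omega,\qquad
\bm d=\big[(L+\lambda)^2+\omega^2\big]\ez=\omega(L+\lambda)\bm u+\omega^2\ez .
\ee
The slopes of Eq.~(\ref{data}) at $t=0$ give $\ez\cdot\bm u=0$ and
$\bm n\cdot\bm u=S$. Both functions in Eq.~(\ref{data}) are annihilated by
$(d/dt+\lambda)^2+\omega^2$, so $e^{Lt}\bm d$ is orthogonal to $\ez$ and $\bm n$
at all times.

Suppose $\bm d\ne0$. Then $\bm u-S\bm n$ and $L\bm d$ are both multiples of
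$\bm d$. Projecting $\bm d$ on $\ez$ and $\bm n$ gives $L_{zn}=-\omega/S$ and
$L_{nn}=-\lambda$, while $L_{nz}=S\omega$ and $L_{zz}=-\lambda$. Hence
$G_{zz}=G_{nn}=\lambda$ and $G_{zn}=\omega(1/S-S)/2>\lambda$, which contradicts
$G\ge0$. Therefore $\bm d=0$, that is,
\be
L\ez=-\lambda\ez+\omega\bm u,\qquad L\bm u=-\lambda\bm u-\omega\ez .
\label{plane}
\ee

Put $s=|\bm u|$ and $\hat{\bm u}=\bm u/s$, and let $\hat{\bm e}$ be a unit vector
in the $xy$ plane orthogonal to $\bm u$. Equation~(\ref{plane}) fixes the first two
columns of $L$ in the basis $(\ez,\hat{\bm u},\hat{\bm e})$. Also $L_{ue}=L_{eu}$,
since $\Omega$ has no elements within the $xy$ plane. Using
${\rm Re}\,K=\frac12{\rm Tr}\,G-G$, we find
\be
L=\begin{pmatrix}-\lambda&-\omega/s&2q\\ \omega s&-\lambda&0\\0&0&-2\xi\end{pmatrix},
\qquad
{\rm Re}\,K=\begin{pmatrix}\xi&p&q\\p&\xi&0\\q&0&\lambda-\xi\end{pmatrix},
\qquad
\bm h=\sqrt{\omega^2+p^2}\,\hat{\bm u}-q\,\hat{\bm e},
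\label{family}
\ee
where $p=\omega(s-1/s)/2$. The rates do not depend on $p$, $q$ or $\xi$, which
are limited only by complete positivity.

The condition $K\ge0$ implies ${\rm Re}\,K\ge0$, and so $|p|\le\xi\le\lambda$. If
$\xi=0$ it gives $q=0$, and otherwise
\be
q^2\le(\lambda-\xi)\Big(\xi-\frac{p^2}{\xi}\Big)
\le2(\lambda-\xi)(\xi-|p|)\le\tfrac12(\lambda-|p|)^2 .
\label{qbound}
\ee
It follows that $\dm^2=\omega^2+p^2+q^2$ lies between $\omega^2$ and
$\omega^2+\lambda^2$.

The angle between $\bm n$ and $\hat{\bm u}$ is $\theta(p)=\arccos(S/s)$, where
$s=(\sqrt{\omega^2+p^2}+p)/\omega$. It satisfies $\cos\theta(\pm\lambda)=S_\mp$.
For $|p|\le\lambda$, Eq.~(\ref{range}) gives
\be
\frac{d\theta}{dp}=\frac{\cot\theta}{\sqrt{\omega^2+p^2}}
\ge\frac{S_-}{\omega\sqrt{(1-S_-^2)(1+\ell^2)}}\ge\frac1{\sqrt2\,\omega}.
\ee
By Eq.~(\ref{qbound}), the angle between $\hat{\bm u}$ and $\bm h$ is at most
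$|q|/\omega\le(\lambda-|p|)/(\sqrt2\,\omega)$. The triangle inequality then places
the angle between $\bm n$ and $\bm h$ in $[\theta(-\lambda),\theta(\lambda)]$. We
obtain
\be
S\big(\sqrt{1+\ell^2}-\ell\big)\le\sin2\beta\le S\big(\sqrt{1+\ell^2}+\ell\big),
\qquad \omega\le\dm\le\sqrt{\omega^2+\lambda^2}.
\label{interval}
\ee

Every value in each interval occurs. Take $q=0$, $\xi=|p|$, $\hat{\bm u}=\ey$ and
$K$ real, so that
\be
K_{xx}=\lambda-|p|,\quad K_{yy}=K_{zz}=|p|,\quad K_{yz}=p,\qquad
\dm=\sqrt{\omega^2+p^2},\qquad \sin2\beta=S\,\frac{\dm-p}{\omega},
\label{explicit}
\ee
with $K_{xy}=K_{xz}=0$. For every $p\in[-\lambda,\lambda]$ this $K$ is positive
semidefinite and Eq.~(\ref{data}) holds.

Thus Eq.~(\ref{interval}) is the exact range left open by these data, however
large the sample. The ambiguity in $\dm$ is of second order in $\ell$, but that in
$\sin2\beta$ is of first order.

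\section{Correlated $B^0_d$ meson decays}
\label{sec:pair}

From now on $K$, $\bm\gamma$ and $C$ are arbitrary. The $\Upsilon(4S)$ produces
the antisymmetric state, whose density matrix is
\be
\rho(0)=\tfrac14\sum_{\mu,\nu=0}^3\eta_{\mu\nu}\,\sigma_\mu\otimes\sigma_\nu,
\qquad\eta={\rm diag}(1,-1,-1,-1),\qquad\sigma_0=1 .
\ee
As in Refs.~\cite{HP,BFR,ABU}, the two mesons evolve independently with the same
generator. The rate for a signal decay $o$ at time $t_1$ and a tag decay $\tau$ at
time $t_2$ is then $o^Te^{\cL t_1}\eta\,e^{\cL^Tt_2}\tau$. We suppose that only
$\Delta t=t_1-t_2$ is measured. The Fourier transform of its distribution is
$o^T\Phi(k)\tau$, where
\be
\Phi(k)=\int_0^\infty\!dt_1\int_0^\infty\!dt_2\;e^{-ik(t_1-t_2)}\,
e^{\cL t_1}\eta\,e^{\cL^Tt_2}
=(ik-\cL)^{-1}\,\eta\,(-ik-\cL^T)^{-1}.
\label{phi}
\ee
The integrals converge because $\hat\Gamma>0$. Experimentally the transform is a
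sum of $e^{-ik\Delta t}$ over events.

\emph{Calibration of the tag.} We take the two tag outcomes to be described by
unknown, linearly independent vectors $\tau^\pm=(\tau^\pm_0,0,0,\tau^\pm_z)$, the
same for all signal modes. This allows unequal efficiencies and mistag
probabilities for the two flavors, but neglects tag-side interference. On the
signal side we use $J/\psi K_S$ and a conjugate pair of flavor-specific modes,
corrected for any detection asymmetry. The sum and difference of the latter select
the rows $0$ and $z$ of $\Phi$, their common normalization being absorbed in
$\tau^\pm$.

Equation~(\ref{phi}) gives $k^2\Phi\to\eta$ as $k\to\infty$, for every $\cL$.
Hence
\be
\tau^\pm_0=\lim_{k\to\infty}k^2(\Phi\tau^\pm)_0,\qquad
\tau^\pm_z=-\lim_{k\to\infty}k^2(\Phi\tau^\pm)_z .
\label{calib}
\ee
These limits are set by the jumps in slope of the distributions at $\Delta t=0$.
Once $\tau^\pm$ are known, linear combinations of the two tagged samples select
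the columns $0$ and $z$. If $o_f$ is the vector of Eq.~(\ref{of}), its
normalization is $\mathcal N=\lim k^2(o_f^T\Phi)_0$. Writing
$\Phi_{f\mu}=(o_f^T\Phi)_\mu/\mathcal N$, the data therefore determine
\be
F(k)=\frac{\Phi_{00}}{\Phi_{z0}\Phi_{0z}-\Phi_{zz}\Phi_{00}},\qquad
R(k)=\frac{\Phi_{f0}\Phi_{0z}-\Phi_{fz}\Phi_{00}}
{\Phi_{z0}\Phi_{0z}-\Phi_{zz}\Phi_{00}} .
\label{FR}
\ee
All these functions are rational, and so are fixed by their values on any interval
of $k$. A known resolution function multiplies the transforms by a known factor,
nonzero near $k=0$, and therefore does not change what they determine.

\emph{Separation of mixing from decoherence.} The inverse of Eq.~(\ref{phi}) is a
polynomial,
\be
\Phi^{-1}(k)=k^2\eta+ik\,(\eta\cL-\cL^T\eta)+\cL^T\eta\cL .
\label{inverse}
\ee
By Eq.~(\ref{gen}), its spatial $3\times3$ block is $-Q$, where
\be
Q(k)=k^2+2ik\,\Omega+N,\qquad N=A^TA-\bm\gamma\bm\gamma^T .
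\label{Q}
\ee
The block inversion formula then gives
\be
\frac{\Phi_{j0}\Phi_{0l}}{\Phi_{00}}-\Phi_{jl}=(Q^{-1})_{jl},\qquad j,l=x,y,z .
\ee
The zeroth component of $o_f$ cancels in the numerator of $R$, so
\be
F=\frac1{(Q^{-1})_{zz}},\qquad
R=C-\frac{\bm n\cdot Q^{-1}\ez}{(Q^{-1})_{zz}} .
\label{FRQ}
\ee

The vector $\bm v$ has dropped out, and the rest of the dissipator and the decay
matrix enter only through the real symmetric matrix $N$. The term of $Q$ that is
odd in $k$ contains the mass matrix alone. If all of $Q$ were measured, $\Omega$
could be read off. Only two combinations of its elements are available, one of
them involving the unknown $\bm n$. We now show that they suffice.

\section{Determination of $\sin2\beta$ and $\Delta m_d$ from correlated mesons}
\label{sec:main}

Let $N_\perp$ be the $xy$ block of $N$, and let $\bm\nu=(N_{xz},N_{yz})$. Then
\be
Q=\begin{pmatrix}k^2+N_\perp&\bm\nu+2ik\bm h\\
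(\bm\nu-2ik\bm h)^T&k^2+N_{zz}\end{pmatrix}.
\ee
Solving for $Q^{-1}\ez$ by elimination, Eq.~(\ref{FRQ}) becomes
\begin{align}
F&=k^2+N_{zz}-(\bm\nu-2ik\bm h)^T(k^2+N_\perp)^{-1}(\bm\nu+2ik\bm h),\nonumber\\
R&=C+\bm n^T(k^2+N_\perp)^{-1}(\bm\nu+2ik\bm h).
\end{align}
For any real unit vector $\hat{\bm a}$ we have
$|A\hat{\bm a}|\ge|\hat{\bm a}\cdot A\hat{\bm a}|\ge\Gamma>|\bm\gamma|$, so $N$ is
positive definite. Let $\mu_1,\mu_2>0$ be the eigenvalues of $N_\perp$, and let
$n_j,h_j,\nu_j$ be components in an orthonormal eigenbasis. Since
$h_1^2+h_2^2=\dm^2$,
\be
F=k^2+N_{zz}-4\dm^2+\sum_{j=1}^2\frac{c_j}{k^2+\mu_j},\qquad
R=C+\sum_{j=1}^2\frac{b_j+2ik\,a_j}{k^2+\mu_j},
\label{poles}
\ee
where
\be
a_j=n_jh_j,\qquad b_j=n_j\nu_j,\qquad c_j=4\mu_jh_j^2-\nu_j^2 .
\ee
These coefficients obey the identity
\be
4\mu_ja_j^2-b_j^2=n_j^2\,c_j ,
\label{identity}
\ee
from which the unknown $\nu_j$ has been eliminated.

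Assume for the moment that
\be
\text{(i) }\mu_1\ne\mu_2,\qquad\text{(ii) }(c_1,c_2)\ne(0,0),\qquad
\text{(iii) }n_1n_2\ne0 .
\label{generic}
\ee
By (i) and (ii), $F$ has a pole at some finite $k^2=-\mu$. Choose any such pole
and label it $j=2$. Partial fractions are unique, so the data fix $\mu$ and the
coefficients $a\equiv a_2$, $b\equiv b_2$ and $c\equiv c_2\neq0$. They also fix
\be
C=\lim_{k\to\infty}R(k),\qquad
J\equiv\lim_{k\to\infty}\frac{k}{2i}\,[R(k)-C]
=a_1+a_2=\sqrt{1-C^2}\;\dm\sin2\beta .
\label{sumrule}
\ee
Equation~(\ref{identity}) gives $w\equiv n_2^2$, and then $n_1^2=1-C^2-w$. By
(iii) we may write $h_j^2=a_j^2/n_j^2$, with $a_1=J-a$. We arrive at
\be
\boxed{\;w=\frac{4\mu a^2-b^2}{c},\qquad
\dm^2=\frac{a^2}{w}+\frac{(J-a)^2}{1-C^2-w},\qquad
\sin2\beta=\frac{J}{\dm\sqrt{1-C^2}}\;}
\label{main}
\ee
\emph{Equation~(\ref{main}) is exact for every generator (\ref{master}) that
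satisfies Eq.~(\ref{generic}), and its inputs are fixed by the $\Delta t$
distributions. Two such models with the same distributions have the same $\dm$ and
$\sin2\beta$, whatever their dissipators, decay matrices and mistag
probabilities.} The second pole need not be visible in the data.

\emph{Range of validity.} Let $g$ be the largest eigenvalue of $G$. We show that
all of Eq.~(\ref{generic}) follows from
\be
D\equiv g\Big(2\Gamma+\dm+\tfrac32g\Big)+|\bm\gamma|^2<\dm^2\,|\sin4\beta| .
\label{cond}
\ee
Put $X=\Gamma+g/2$ and $E=G-g/2$, so that $\|E\|\le g/2$. Then
\be
N=X^2+\dm^2(1-\ex\ex^T)+P,\qquad
P=2XE+[\Omega,E]+E^2-\bm\gamma\bm\gamma^T .
\ee
Let $\hat{\bm n}=\bm n/|\bm n|$ and $\hat{\bm m}=\ez\times\hat{\bm n}$. We have
\be
\hat{\bm n}\cdot N\hat{\bm m}=\tfrac12\dm^2\sin4\beta+\hat{\bm n}\cdot P\hat{\bm m},
\qquad
\hat{\bm n}\cdot[\Omega,E]\hat{\bm m}
=\ez\cdot E\big[(\bm h\cdot\hat{\bm n})\hat{\bm m}
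+(\bm h\cdot\hat{\bm m})\hat{\bm n}\big].
\ee
The vector in the last bracket has length $\dm$. The four terms of
$\hat{\bm n}\cdot P\hat{\bm m}$ are therefore bounded by $Xg$, $\dm g/2$, $g^2/4$
and $|\bm\gamma|^2/2$, whose sum is $D/2$. By Eq.~(\ref{cond}),
$\hat{\bm n}\cdot N\hat{\bm m}\ne0$. So $\bm n$ is not an eigenvector of
$N_\perp$, which proves (i) and (iii).

For (ii), only $P$ contributes to $\bm\nu$, so
\be
|\bm\nu|\le\|P\|\le Xg+\dm g+g^2/4+|\bm\gamma|^2\le D<\dm^2 .
\ee
Equation~(\ref{cond}) also gives $g<\dm$. Since $|A_{yy}|\ge\Gamma>|\gamma_y|$,
\be
N_{yy}>A_{zy}^2\ge(\dm-g/2)^2>\dm^2/4 .
\ee
Hence $c_1+c_2=4\dm^2N_{yy}-|\bm\nu|^2>0$, as required.

The measured $\beta$ is very favorable, since $|\sin4\beta|\simeq1$. Take
$\Gamma=0.66~{\rm ps}^{-1}$, $\dm=0.507~{\rm ps}^{-1}$ and $\sin2\beta=0.71$
\cite{PDG}. The right side of Eq.~(\ref{cond}) is $0.257~{\rm ps}^{-2}$, and
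$D\le0.251~{\rm ps}^{-2}$ whenever $g\le0.12~{\rm ps}^{-1}$ and
$|\bm\gamma|\le0.1~{\rm ps}^{-1}$. Equation~(\ref{cond}) is only a sufficient
condition. Once (i) holds, (ii) and (iii) can be checked on the data: they say
that $F$ has a finite pole and that $0<w<1-C^2$.

\emph{Absence of flat directions.} Suppose that, at a point satisfying
Eq.~(\ref{generic}), a variation of the parameters leaves all measured
distributions unchanged to first order. Their transforms and the large-$k$
coefficients of these are then unchanged, so
$\delta F=\delta R=\delta C=\delta J=0$. The double pole
$-c\,\delta\mu/(k^2+\mu)^2$ in $\delta F$ forces $\delta\mu=0$. The simple poles at
the same position then force $\delta a=\delta b=\delta c=0$. By
Eq.~(\ref{main}), $\dm$ and $\sin2\beta$ are also unchanged to first order. A fit
may thus leave some elements of $K$ undetermined, but no flat direction moves
these two parameters. This includes the point $K=0$.

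\emph{Environments with memory.} Part of the result needs no semigroup. Replace
$e^{\cL t}$ by any twice continuously differentiable $\Lambda(t)$ such that
$\Lambda$, $\dot\Lambda$ and $\ddot\Lambda$ decay exponentially, $\Lambda(0)=1$,
and $\dot\Lambda(0)=\cL$ has the form (\ref{gen}). Two integrations by parts and
the Riemann--Lebesgue lemma give
$\int_0^\infty e^{-ikt}\Lambda\,dt=1/(ik)+\cL/(ik)^2+o(k^{-2})$, and so
\be
\Phi(k)=\frac{\eta}{k^2}+\frac{\cL\eta-\eta\cL^T}{ik^3}+o(k^{-3}).
\ee
The spatial block of $\cL\eta-\eta\cL^T$ is $-2\Omega$, and
$\Phi_{j0}\Phi_{0l}/\Phi_{00}=O(k^{-4})$. Hence
$R=C+2i\,\bm n\cdot\bm h/k+o(1/k)$. Equations~(\ref{calib}) and (\ref{sumrule})
therefore still determine the tag response, $C$ and the product $\dm\sin2\beta$.
Our separation of the two factors does use the semigroup property.

\section{Size of the effect: An Example}
\label{sec:example}

As an illustration we take the central values of Ref.~\cite{ACKRU},
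$\lambda=0.055~{\rm ps}^{-1}$, $\omega=0.469~{\rm ps}^{-1}$ and $S=0.836$, without
judging whether the fitted damping is physical. They give $\ell=0.117$ and satisfy
Eq.~(\ref{range}). Equation~(\ref{interval}) becomes
\be
0.744\le\sin2\beta\le0.940,\qquad
0.469~{\rm ps}^{-1}\le\dm\le0.472~{\rm ps}^{-1}.
\ee
The half-width of the first interval, $0.098$, is about $2.6$ times the quoted fit
error. It is comparable to the whole shift of $0.125$ that was attributed to
decoherence.

Now place the models of Eq.~(\ref{explicit}) at the $\Upsilon(4S)$. With
$\Gamma_\lambda=\Gamma+\lambda$, the block $N_\perp$ is diagonal, with
$\mu_1=(\Gamma+2|p|)^2$ and $\mu=\mu_2=\Gamma_\lambda^2+(\dm-p)^2$. Also
$\bm\nu=-2p\Gamma_\lambda\,\ey$. Then
\be
R(k)=\sin2\beta\;\frac{-2p\Gamma_\lambda+2ik\,\dm}{k^2+\mu},\qquad
c=4\mu\dm^2-4p^2\Gamma_\lambda^2 .
\ee
Thus $J=a=\dm\sin2\beta$ and $w=\sin^22\beta$, and Eq.~(\ref{main}) returns the
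true parameters for every $p$.

\begin{table}[h]
\caption{Three models with identical single-meson rates, evaluated from the
formulae in the text with $\Gamma=0.66~{\rm ps}^{-1}$. The middle row is the model
of Ref.~\cite{ABU}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$p$ & Dephasing operator & $\sin2\beta$ & $\dm$ (ps$^{-1}$) & $R(0)$\\ \hline
$+\lambda$ & $\sigma_z+\sigma_y$ & 0.744 & 0.472 & $-0.085$\\
$0$ & $\sigma_x$ & 0.836 & 0.469 & $0$\\
$-\lambda$ & $\sigma_z-\sigma_y$ & 0.940 & 0.472 & $+0.094$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that these models differ already at $k=0$. Here $R(0)$ is
the ratio of the time-integrated tag asymmetries in the $J/\psi K_S$ and
flavor-specific samples, which equals $C$ in the one-parameter model. A dissipator
that biases $\sin2\beta$ at a hadron collider can therefore resemble direct CP
violation at a $B$ factory.

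The case $p=0$ also shows why the tag is calibrated through Eq.~(\ref{calib}). The
flavor correlation is $e^{-\Gamma_\lambda(t_1+t_2)}\cos\omega\Delta t$ and the
total rate is $e^{-\Gamma(t_1+t_2)}$. Integrating both at fixed $\Delta t$ gives
\be
A_{\rm mix}(\Delta t)=\frac{\Gamma}{\Gamma+\lambda}\;
e^{-\lambda|\Delta t|}\cos\omega\Delta t .
\ee
The prefactor, $0.92$ here, reflects the same-flavor pairs at $\Delta t=0$
discussed in Refs.~\cite{BFR,BFMPZ}. It is missed by the replacement
$t\to\Delta t$ in the single-meson asymmetry that is used in Ref.~\cite{ABU}. The
height of the asymmetry at $\Delta t=0$ thus mixes decoherence with mistagging,
whereas the jumps in slope of the rates do not.

\section{Conclusions}

We have examined whether $\sin2\beta$ and $\dm$ can be measured when the form of
the decoherence is unknown. For single mesons decaying to flavor-specific states
and $J/\psi K_S$, fitting a damping parameter is not enough, and
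Eq.~(\ref{interval}) gives the exact remaining ambiguity. For $\Upsilon(4S)$
pairs, Eq.~(\ref{main}) determines both parameters from the $\Delta t$
distributions alone. It holds to all orders in the nine dissipative parameters and
the decay matrix, with the tag calibrated on the same data.

The result assumes an antisymmetric initial state, $M_{11}=M_{22}$, a
flavor-diagonal tag, and the same Markovian generator acting independently on each
meson. It does not cover dissipators acting jointly on the pair, such as that of
Ref.~\cite{BG}, and penguin corrections must be treated separately. We have not
fitted data or estimated the statistical error, which will depend on the
$\Delta t$ resolution. In practice one would fit the rates of
Sec.~\ref{sec:pair} to the flavor-specific and $J/\psi K_S$ samples together,
keeping the sign of $\Delta t$ and leaving $K$ free. Samples of this kind already
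exist at BaBar, Belle and Belle~II.

\end{document}
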